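\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\defi}[1]{\textit{#1}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\avg}{avg}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\title[Translative packings of truncated cubes and tetrahedra]{The
translative packing density of the Archimedean truncated cube and a
new upper bound for the truncated tetrahedron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the maximal density of translative packings of the
Archimedean truncated cube is $9/(5+3\sqrt2)=0.9737\ldots$, the
density of its best lattice packing. This replaces the upper bound
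$0.9845\ldots$ of Dostert, Guzm\'an, Oliveira, and Vallentin by the
exact value. We also show that lattice packings are optimal for an
infinite-dimensional family of convex bodies, and we lower the bound
for the truncated tetrahedron from $0.7292\ldots$ to $0.7163\ldots$

The proofs do not use a computer. We enclose each body in a cube of
dimension three or four and compare, one facet at a time, the overlaps
of these cubes with the space they leave empty.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Since the proof of Kepler's conjecture~\cite{Hales} we know how
densely equal balls can be packed in $\R^3$. For other convex bodies
exact answers are rare, even when rotations are forbidden. Bezdek and
Kuperberg~\cite{BK} survey the known types, such as tiles and bodies
whose density can be derived from that of the ball.

A \defi{translative packing} of a convex body $\Kcal$ is a family of
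translates of $\Kcal$ with disjoint interiors. We write
$\delta_T(\Kcal)$ for the largest upper density of such a packing, and
$\delta_L(\Kcal)$ for the largest density when the translation vectors
form a lattice. Betke and Henk~\cite{BH} computed $\delta_L$ for all
Platonic and Archimedean solids. Torquato and Jiao~\cite{TJ}
conjecture that for the centrally symmetric ones no packing, with or
without rotations, is denser than the best lattice packing.

Zong~\cite{Zong} bounded $\delta_T$ for the tetrahedron and the
cuboctahedron by a geometric method. Dostert, Guzm\'an, Oliveira, and
Vallentin~\cite{DGOV} improved his bounds and treated several further
bodies by computing the linear programming bound of Cohn and
Elkies~\cite{CE} with semidefinite programming. To our knowledge their
bounds for the truncated cube and the truncated tetrahedron are the
best published ones. In this paper we improve both.

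\subsection{New bounds}

Table~\ref{table} compares our results with the earlier ones.

\begin{table}[htb]
\begin{tabular}{lccc}
Body & $\delta_L$ \cite{BH} & \multicolumn{2}{c}{Upper bound for $\delta_T$}\\
 & & in \cite{DGOV} & new\\
\hline
Truncated cube & $0.9737\ldots$ & $0.9845\ldots$ & $\mathit{0.9737\ldots}$\\
Truncated tetrahedron & $0.6809\ldots$ & $0.7292\ldots$ & $\mathit{0.7163\ldots}$\\
\hline
\end{tabular}
\medskip
\caption{Bounds for translative packings. The new bound in the first
row is sharp.}
\label{table}
\end{table}

\subsubsection{Truncated cubes}
Let
\[
\Ccal_t=\{x\in[-\tfrac12,\tfrac12]^3:|x_1|+|x_2|+|x_3|\le\tfrac32-t\}.
\]
The Archimedean truncated cube is the case $t=1-1/\sqrt2$. Packings of
this family were studied numerically in~\cite{Gantapara}.

\begin{theorem}\label{thm:cube}
For $0<t\le1-1/\sqrt2$ we have
\[
\delta_T(\Ccal_t)=\delta_L(\Ccal_t)=\frac{1-4t^3/3}{1-8t^3/27}.
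\]
In particular, the Archimedean truncated cube has
$\delta_T=9/(5+3\sqrt2)$.
\end{theorem}

So the conjecture of Torquato and Jiao, restricted to translative
packings, holds for this solid. For $t\le1/4$ the corners may be cut
off in an arbitrary way, with no symmetry.

\begin{theorem}\label{thm:general}
Let $\Kcal$ be a convex body with
$\Ccal_{1/4}\subseteq\Kcal\subseteq[-\frac12,\frac12]^3$, and let $M$
be the maximum of $\prod_i(1-|v_i|)$ over all $v\in[-1,1]^3$ outside
the interior of $\Kcal-\Kcal$. Then
\[
\delta_T(\Kcal)=\delta_L(\Kcal)=\frac{\vol\Kcal}{1-M}.
\]
\end{theorem}

The optimal lattices in both theorems are those of Stein's tilings by
notched cubes~\cite{Stein}; see also Kolountzakis~\cite{Kol}.

\subsubsection{The truncated tetrahedron}

\begin{theorem}\label{thm:tetra}
The Archimedean truncated tetrahedron $\Tcal$ satisfies
$\delta_T(\Tcal)<0.7164$.
\end{theorem}

\subsection{Proof strategy}

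Repeating the part of a packing which lies in a large cube shows that
it suffices to consider periodic packings. For these we write $V$ for
the volume of space per body, so that the density is $\vol\Kcal/V$,
and $\avg$ for the average over the bodies in one period. Cubes, boxes,
and squares are open and axis-parallel from now on, and we ignore null
sets.

We enclose each body in a cube. The cubes may overlap, but only in
small boxes at their vertices. To bound $V$ from below we show that
overlaps are accompanied by empty space, which we measure above the
facets. Measuring the empty space in the shadow of a body is also the
idea behind Zong's method~\cite{Zong}.

In Section~\ref{sec:cube} we treat truncated cubes. The empty space
above a facet makes up for the overlaps at its corners, except for the
volume of one largest possible overlap, and this is sharp. In
Section~\ref{sec:four} we write the truncated tetrahedron as a section
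of a four-dimensional cube and distribute the empty space among the
facets. In Section~\ref{sec:estimates} we estimate what each facet
receives.

\subsection{Future research}

We expect that $\delta_T(\Tcal)=\delta_L(\Tcal)=207/304$, but we have
not been able to prove it. In the normalization of
Section~\ref{sec:four} this means $V\ge19$, whereas we obtain
$V>18.059$. Our argument uses only a few of the constraints between
cubes lying above adjacent facets. Can the others close the gap? It
would also be interesting to find the largest $t$ for which the
formula of Theorem~\ref{thm:cube} holds.

\section{Cubes which overlap at their vertices}\label{sec:cube}

\subsection{An inequality for one facet}

The bodies $\Ccal_t$ and $v+\Ccal_t$ have disjoint interiors exactly
when $\|v\|_\infty\ge1$ or $\|v\|_1\ge3-2t$. We scale a packing by
$L=3/(2t)$ and pass to the enclosing cubes. These have edge length $L$
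and obey the following rule:
\begin{equation}\label{eq:rule}
\text{if two cubes meet, the sides of their intersection have sum at most $3$.}
\end{equation}
Such an intersection, which we simply call a \defi{box}, has volume at
most~$1$. Put $\gamma=L-3$ and $\kappa=3-\gamma$. For
$t\le1-1/\sqrt2$ we have
\[
\gamma\ge\gamma_0=3/\sqrt2,\qquad L\ge L_0=3+\gamma_0>5.12,\qquad
\kappa<0.88.
\]

Fix a cube $A$ and a facet $F$ of it. We place $F=(0,L)^2$ at height
$0$, with $A$ below it. The \defi{square} of a cube is its projection
to the plane of $F$. By~\eqref{eq:rule}, at each corner of $F$ at most
one other cube meets $A$. It does so in a box with horizontal sides
$p,q$ and vertical side $r$. The \defi{footprint} of the box is the
$p\times q$ rectangle it occupies in $F$.

A cube is an \defi{upper cube of height} $h$ if its square meets $F$
and its bottom has height $h\ge0$. Define $g\colon F\to[0,\infty]$ to
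be $0$ on the footprints, and elsewhere the least height of an upper
cube whose square contains the given point. The region above $F$ and
below the graph of $g$ meets no cube.

\begin{proposition}\label{prop:facet}
The volumes of the boxes at the corners of $F$ have sum at most
$1+\int_Fg$. If $L\ge6$, the summand $1$ can be replaced by the
largest of these volumes.
\end{proposition}

We need the following estimate, whose main term is $\gamma$ times the
area of a strip.

\begin{lemma}\label{lem:strip}
Let $p,q,r\ge0$ with $p+q+r\le3$, and let $a\le3$. Then
\[
pqr\le\gamma q(L-a-p)_++\tfrac12(a-2)_+.
\]
If $L\ge6$, the last term can be omitted. Moreover,
$pqr+\frac12(p-2)\le\frac12$ if $p\ge2$.
\end{lemma}

\begin{proof}
The function $E(a)=pqr-\gamma_0q(L_0-a-p)$ is affine and
nondecreasing, and
\[
E(a)\le q\bigl(p(L_0-q-p)-\gamma_0(L_0-a)\bigr)
\le q\bigl(\tfrac14(L_0-q)^2-\gamma_0(L_0-a)\bigr).
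\]
As $L_0^2/4<6.56<\gamma_0(L_0-2)$, we have $E(2)\le0$. For $a=3$ the
last bracket is negative if $q\ge1$ and at most $2.06-2.3q$ if $q<1$.
So $E(3)\le1/2$, and the first claim follows. If $L\ge6$, then
$\gamma(L-a-p)\ge3(3-p)\ge pr$. If $p\ge2$, then
$pqr\le p(3-p)^2/4\le(3-p)/2$.
\end{proof}

The square of an upper cube of height less than $\gamma$ is called
\defi{low}. By~\eqref{eq:rule}, upper cubes whose squares meet have
heights differing by at least $\gamma$. So low squares are pairwise
disjoint. Each of them covers a neighborhood in $F$ of some corner of
$F$. A point of $F$ is \defi{bare} if it lies in no footprint and no
low square. At bare points $g\ge\gamma$. We prove
Proposition~\ref{prop:facet} in two cases.

\subsection{First case: no low square meets a footprint}

Low squares can now only cover corners without a box. With at most one
box there is nothing to prove. With four boxes the bare area is at
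least $L^2-4\cdot\frac94$, which is more than enough.

Suppose there are two boxes, with footprints $p\times q$ at $(0,0)$
and $p'\times q'$ at $(L,0)$ or $(L,L)$. We claim that, possibly after
exchanging the axes, the bare area is at least
\[
\min(q,q')\,(L-p-p')_+.
\]
For adjacent corners the strip $(p,L-p')\times(0,\min(q,q'))$ is bare.
For opposite corners there is at most one low square at $(0,L)$, lying
in $y>q$, and at most one at $(L,0)$, lying in $y<L-q'$. They are
disjoint, so we may assume that the first lies in $x<l$ and the second
in $x>l$ for some $l$. For $p<x<L-p'$ the segment $\{x\}\times(0,q)$ is
then bare if $x<l$, and $\{x\}\times(L-q',L)$ is bare if $x>l$. This
proves the claim. By symmetry let $q'\le q$. Lemma~\ref{lem:strip},
applied to the second box with $a=p$, gives the proposition.

Suppose there are three boxes, with footprints $p\times q$ at $(0,0)$,
$p'\times q'$ at $(L,0)$, and $p''\times q''$ at $(0,L)$. A low square
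lies in $x>p''$, $y>q'$. So the disjoint strips
\[
(\max(p,p''),L-p')\times(0,q')\quad\text{and}\quad
(0,p'')\times(\max(q,q'),L-q'')
\]
are bare. If $p''>2$, the second has area greater than $2(L-4)>2$, and
so $\int_Fg>3$. The case $q'>2$ is symmetric. Otherwise we apply
Lemma~\ref{lem:strip} to the second box with $a=\max(p,p'')$ and to the
third with $a=\max(q,q')$. An error term occurs only if $p>2$ or
$q>2$. This cannot happen twice, and if it happens, the error term and
the volume of the first box have sum at most $1/2$.

\subsection{Second case: a low square meets a footprint}

Let $S=(\xi,\eta)+F$ be such a square and let $h<\gamma$ be its
height. After reflections $\xi,\eta\ge0$. Consider any box, with sides
$p,q,r$, whose footprint meets $S$ in a $\bar p\times\bar q$
rectangle. The cube which produces this box meets the cube of $S$ in a
box with sides $\alpha$, $\beta$, and $L-r-h$. By~\eqref{eq:rule},
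\[
\alpha+\beta\le r+h-\gamma\le\kappa+h-p-q.
\]
If the footprint touches the side $x=0$, then $\alpha=\bar p=p-\xi$.
If it touches $x=L$, then $\xi\le L-p$, since otherwise
$\alpha>L-p>r$. In this case $\alpha=p+\xi$ and $\bar p=p$. Either way
$p+\alpha=\xi+2\bar p$, and likewise $q+\beta=\eta+2\bar q$. Hence
\begin{equation}\label{eq:e}
2(\bar p+\bar q)\le e,\qquad\text{where }e=\kappa+h-\xi-\eta.
\end{equation}
So $\xi+\eta<\kappa+h<3$, every footprint meets $S$ in area at most
$e^2/16$, and the part of a box lying under $S$ has volume at most
$3e^2/16$.

Outside the footprints we have $g=h$ on $S\cap F$. Therefore
\[
\int_{S\cap F}g\ge h\bigl(L(L-3)-\tfrac94\bigr)\ge8h.
\]
If $h\ge3/8$, this makes up for three boxes and we are done. Assume
$h<3/8$, so that $\xi+\eta<\kappa+h<1.26$. No other low square meets a
footprint: by~\eqref{eq:e} its offsets would be less than $3$ in
absolute value, so it would meet $S$. Every other low square lies in
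the half-plane $x<\xi$ or in the half-plane $y<\eta$.

Denote the boxes at $(L,L)$, $(L,0)$, $(0,L)$, $(0,0)$, as far as they
exist, by $B_0,B_1,B_2,B_3$, with sides $p_i,q_i,r_i$. Remove from
$B_0,B_1,B_2$ the parts under $S$, of total volume at most $9e^2/16$.
Nothing remains of $B_0$. The remainder of $B_1$ has $y$-side at most
$\eta$, and that of $B_2$ has $x$-side at most $\xi$. We claim that
these two remainders and $B_3$ have total volume at most $\gamma$
times the bare area plus a number $w$, for which one of the following
holds:
\begin{enumerate}
\item[(i)] $w$ is zero or the volume of a box or remainder with a side
at most $\xi+\eta$;
\item[(ii)] $w=\vol B_3$, and the footprint of $B_3$ meets $S$;
\item[(iii)] $w=1/2$ and $L<6$.
\end{enumerate}

Suppose $B_3$ is absent. We may assume that $B_1$ and $B_2$ both
exist. Then there is at most one low square besides $S$, namely at
$(0,0)$, and by symmetry it lies in $x<\xi$. So
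$(\xi,L-p_1)\times(0,\eta)$ is bare. By Lemma~\ref{lem:strip} this
strip makes up for the remainder of $B_1$, and (i) holds.

Suppose $B_3$ is present. If $B_1$ exists, the strip
$(\max(p_3,\xi),L-p_1)\times(0,\eta)$ is bare, because a low square in
$y<\eta$ would cover the corner $(0,0)$ or $(L,0)$. If $B_2$ exists,
there is a corresponding strip in $x<\xi$. By Lemma~\ref{lem:strip}
the strips make up for both remainders, giving (i) or (ii) with
$w=\vol B_3$, unless $L<6$ and one of $p_3,q_3$ exceeds $2$. In that
case the lemma gives (iii). This proves the claim.

If $L\ge6$, then $e\le h$, so $9e^2/16\le8h$, and $w$ is at most the
volume of one of the boxes. This proves the second statement of the
proposition. For the first we check that $w+9e^2/16\le1+8h$.

In case (i) put $z=(1-\xi-\eta)_+$. The identity
$1-s(3-s)^2/4=(1-s)^2(4-s)/4$ gives $w\le1-3z^2/4$, and $e\le z+h$, so
$w+9e^2/16\le1+\frac9{16}(2h+h^2)$.

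In case (ii) we have $p_3+q_3\le\kappa+h-e/2$ by~\eqref{eq:e}. Since
$s^2(3-s)/4\le9s/16$ and $e\le\kappa+h<1.26$,
\[
w+\tfrac9{16}e^2\le\tfrac9{16}\bigl(\kappa+h+e(e-\tfrac12)\bigr)
\le\tfrac9{16}\cdot1.76\,(\kappa+h)\le1+h.
\]

In case (iii) we use $\frac12+\frac9{16}(0.88+h)^2\le1+8h$. This
completes the proof of Proposition~\ref{prop:facet}. \qed

\subsection{Proof of Theorems~\ref{thm:cube} and~\ref{thm:general}}

Let $U$ be the volume per cube which no cube covers, and let $W$ be
the total volume of the boxes of a given cube. For each of the six
facet directions, the regions under the graphs of $g$ are disjoint and
uncovered, so $\avg\int_Fg\le U$. Every box lies at three facets. So
Proposition~\ref{prop:facet} gives $3\avg W\le6+6U$, and by
inclusion--exclusion
\[
V\ge L^3-\tfrac12\avg W+U\ge L^3-1.
\]
Scaling back we get $V\ge1-8t^3/27$. Since $\vol\Ccal_t=1-4t^3/3$,
this is the upper bound of Theorem~\ref{thm:cube}. In
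Theorem~\ref{thm:general} rule~\eqref{eq:rule} holds with $L=6$, and
every box has volume at most $L^3M$. The second statement of the
proposition gives $V\ge1-M$ in the same way.

For the lower bounds let $0\le p_1,p_2,p_3\le1/2$ and consider the
lattice of vectors $(n_i-p_in_{i-1})_{i=1,2,3}$, where $n\in\Z^3$ and
indices are taken modulo $3$. Its determinant is $1-p_1p_2p_3$. Suppose
a nonzero vector lies in $(-1,1)^3$. At an index where $|n_i|$ is
maximal we must have $|n_i|=1$ and $n_{i-1}=n_i$. So the vector is
$\pm(1-p_1,1-p_2,1-p_3)$. For $p_i=2t/3$ we obtain a packing lattice of
$\Ccal_t$. For Theorem~\ref{thm:general} take a maximizing $v$, reflect
coordinates so that $v\ge0$, and put $p_i=1-v_i$; if $M=0$, take
$\Z^3$. \qed

\section{Truncated tetrahedra as sections of four-dimensional cubes}
\label{sec:four}

\subsection{Overlaps and neighbors}

In each hyperplane $x_1+\dots+x_4=\text{const}$ we measure volume by
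projecting along a coordinate axis. We take
\[
\Tcal=\{x\in[0,3]^4:x_1+\dots+x_4=9/2\},\qquad
\vol\Tcal=\frac{(9/2)^3-4(3/2)^3}{6}=\frac{207}{16}.
\]
With a translate $v+\Tcal$, where $\sum v_i=0$, we associate the cube
$v+(0,3)^4$. We work in the hyperplane $\Pi$ given by $\sum x_i=6$.
Each cube meets $\Pi$ in an octahedron of volume $18$. By the
\defi{vertices} of a cube we mean the six vertices of this octahedron.

Suppose two cubes which differ by $v$ meet. Their intersection is a box
with sides $p_i=3-|v_i|$ and center in $\Pi$. It does not reach the
hyperplane $\sum x_i=9/2$, so $\sum p_i\le3$ and $\|v\|_1\ge9$. The
positive entries of $v$ thus have sum at least $9/2$, and so do the
absolute values of the negative ones. It follows that
\begin{equation}\label{eq:overlap}
\begin{gathered}
\text{$v$ has two positive and two negative entries, all $|v_i|>3/2$,}\\
\text{and the two corresponding pairs of sides have the same sum, at most $3/2$.}
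\end{gathered}
\end{equation}
We then say that the cubes \defi{overlap}. The overlap lies at a vertex
of each of them.

A facet $f$ of a cube $A$ has one of four \defi{directions} and one of
two \defi{signs}. For $A=(0,3)^4$ and the facet $x_i=3$ we put
$y_0=x_i-3$ and let $y_1,y_2,y_3$ be the other coordinates $x_j$. For
the facet $x_i=0$ we use $y_0=-x_i$ and the three numbers $3-x_j$. In
these \defi{coordinates of $f$} we have $A=(-3,0)\times(0,3)^3$, the
hyperplane $\Pi$ is $y_0+\dots+y_3=3$, and any other cube has the form
\[
(k,k+3)\times\prod_{j=1}^3(c_j-3,c_j),\qquad k+c_1+c_2+c_3=6.
\]
The vertex of $A$ with $y_0=0$ and $y_j=3$ is \defi{corner $j$} of $f$.

We call a cube a \defi{neighbor} of $f$ if $0\le k<3/2$ and all $c_j$
are positive. Its \defi{shadow} is the set where $c_j-3<y_j<c_j$ for
$j=1,2,3$. A neighbor is \defi{central} if all $c_j\le3$. Otherwise
exactly one $c_j$ exceeds $3$, and it is a \defi{corner neighbor} at
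corner $j$. We then write $c\le c'$ for the other two $c_l$, and
\[
\xi=c_j-3,\qquad d=3-\xi=k+c+c'.
\]
The \defi{extended shadow} of this corner neighbor is the set where
$y_l<c_l$ for both $l\in\{1,2,3\}\setminus\{j\}$.

For a cube $v+A$ which overlaps $A$ or is a corner neighbor, we put
$p=(3-|v_i|)_i$. For a corner neighbor the entries of $p$ are
$-k,d,c,c'$. The signs of $v$ are determined by the vertex. So two such
cubes at the same vertex differ by $|p_i-p'_i|$ in coordinate $i$.

\begin{lemma}\label{lem:neighbors}
\begin{enumerate}
\item[(a)] A facet has at most one central neighbor and at most one
neighbor at each corner, and their shadows are disjoint. The number
$c_j$ of a central neighbor is at most the number $\xi$ of a neighbor
at corner $j$. Two corner neighbors can be ordered so that, if the
second lies at corner $j$, then $c_j$ of the first is at most $\xi$ of
the second.
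\item[(b)] If a cube overlaps $A$ at a vertex, then no other cube
overlaps $A$ there, and no facet of $A$ has a corner neighbor there.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Two neighbors differ by less than $3/2$ in coordinate $0$. If their
shadows met, the cubes would meet, contradicting~\eqref{eq:overlap}.
The other claims follow because $(c_l-3,c_l)$ contains all small
positive numbers when $0<c_l\le3$.

(b) The vector $p$ of the overlapping cube has entries in $(0,3/2)$.
The vector $p'$ of a second cube would have entries in $(-3/2,3)$, at
least one of them in $(0,3/2]$. So all $|p_i-p'_i|$ would be less than
$3$ and one would be less than $3/2$,
contradicting~\eqref{eq:overlap}.
\end{proof}

\subsection{Distributing the empty space}

The \defi{cap} of $f$ is the set of $y\in\Pi$ with $0<y_0<3/4$ and
$y_1,y_2,y_3>0$.

\begin{lemma}\label{lem:caps}
Let $y$ lie in the cap of $f$ and in the cap of another facet
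$\tilde f$, belonging to a cube $C$.
\begin{enumerate}
\item[(a)] If $f$ and $\tilde f$ have the same direction, then they
have opposite signs, and $C$ is a neighbor of $f$ whose shadow contains
$y$.
\item[(b)] If they have opposite signs, $\tilde f$ has direction
$j\ne0$, and $y_j\le9/4$, then $C$ is a corner neighbor of $f$ at
corner $j$ or overlaps $A$ there. In both cases $y_l<c_l$ for
$l\in\{1,2,3\}\setminus\{j\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We have $c_j-3<y_j<c_j$ for $j=1,2,3$. With equal signs the cubes
would meet and differ by less than $3/4$ in coordinate $0$,
contradicting~\eqref{eq:overlap}. With opposite signs $0<k<3/2$.

(b) We have $k<y_0<k+3$, $c_l-3<y_l<c_l$, and
$y_j<c_j-3<y_j+3/4\le3$. So $C$ is a corner neighbor if $k\ge0$ and
overlaps $A$ if $k<0$.
\end{proof}

Let $\Phi_f$ be the cap of $f$ with the shadows of all neighbors and
all cubes overlapping $A$ removed. No cube meets $\Phi_f$, since a cube
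which meets the cap is a neighbor or overlaps $A$. By
Lemma~\ref{lem:caps}(a) a point lies in at most four of the sets
$\Phi_f$. Close to an overlap it lies in fewer, and we use this to
count it twice.

Suppose $B$ overlaps $A$ at a corner of $f$, say corner $1$, with sides
$p_0,\dots,p_3$. Then
\[
B=(-p_0,3-p_0)\times(3-p_1,6-p_1)\times(p_2-3,p_2)\times(p_3-3,p_3).
\]
Let $f'$ be the facet $y_1=3-p_1$ of $B$. Its sign is opposite to that
of $f$. Its height coordinate is $3-p_1-y_1$, and its other coordinates
are $3-p_0-y_0$, $p_2-y_2$, and $p_3-y_3$. Let $Z$ be the set of points
in the caps of both $f$ and $f'$ with
\[
y_1>3/2\qquad\text{and}\qquad3-p_0-y_0>3/2.
\]
This definition is symmetric in $f$ and $f'$. Let $R,R'$ be the
extended shadows of the neighbors at the other two corners of $f$,
taken to be empty for absent neighbors. We define
\[
w_f=1_{\Phi_f}+\sum\bigl(1_{(Z\cap\Phi_f)\setminus(R\cup R')}
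-1_{Z\cap R\cap R'}\bigr),
\]
where the sum is over the overlaps at the corners of $f$. We call the
two terms in the sum the \defi{bonus} and the \defi{penalty}.

\begin{proposition}\label{prop:weights}
The sum of $w_f$ over all facets of all cubes is at most $4$, and it is
at most $0$ at points covered by a cube.
\end{proposition}

\begin{proof}
It suffices to consider a point $y$ at which some facet $f$ has a
bonus. We use the notation above. As $y\in\Phi_f$, no other cap of
direction $0$ contains $y$. We have $y_2,y_3<3/2<y_1$ and
$y\notin R\cup R'$, and a cube overlapping $A$ at corner $2$ or $3$ has
$c_1<3/2$. So Lemma~\ref{lem:caps}(b) excludes caps of direction $2$ or
$3$ with sign opposite to that of $f$. Hence $f'$ is the only facet of
this sign whose cap contains $y$. If the cap of another facet of
direction $1$ contains $y$, then $y$ is in the shadow of its neighbor
$B$, so this facet contributes at most $0$.

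Let $n\le2$ be the number of caps of direction $2$ or $3$ containing
$y$. By Lemma~\ref{lem:caps}(b), applied to $f'$, and since
$3-p_0-y_0>3/2$, they belong to corner neighbors of $f'$ whose extended
shadows contain $y$. These cubes do not overlap $B$. So the only
bonuses at $y$ are those of the pair $f,f'$. We have $w_f(y)\le2$ and
$w_{f'}(y)\le2-n$, and the other facets contribute at most $n$.
\end{proof}

Put $S_f=2\int_\Pi w_f-\sum\vol(A\cap B\cap\Pi)$, the sum being over
the cubes $B$ which overlap $A$ at a corner of $f$. An overlap belongs
to two cubes and lies at four facets of each. Inclusion--exclusion for
the octahedra and Proposition~\ref{prop:weights} therefore give
\begin{equation}\label{eq:V}
V\ge18+\frac18\avg\sum_fS_f,
\end{equation}
where $f$ runs through the eight facets of a cube.

\section{Estimates at facets and vertices}\label{sec:estimates}

\subsection{The volume outside the shadows}

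For $a_1,a_2,a_3\ge0$ the orthant $\{y_j>a_j,\ j=1,2,3\}$ has
\defi{size} $s=3-\sum a_j$. Twice the volume of its intersection with
the cap is
\[
T(s)=\tfrac13\bigl(s_+^3-(s-\tfrac34)_+^3\bigr).
\]
We compare $T$ with its tangent at $\sigma=6/5$, which has slope
$\lambda=99/80$. Let $G(s)=\lambda s-T(s)$ on $[0,\sigma]$, and extend
$G$ by constants to $\R$. On $[0,\infty)$ the function $G$ is concave,
nondecreasing, subadditive, and at most $\lambda s$. We have
\[
b:=G(\sigma)=0.939375,\qquad G(1)=b-0.03,\qquad
G'(s)=\tfrac32(\sigma-s)\ \text{ on }[\tfrac34,\sigma],
\]
and $T(s)=\lambda s_+-G(s)+\frac34(s-\sigma)_+^2$.

Suppose that on the simplex $y_1,y_2,y_3>0$, $y_1+y_2+y_3<3$ the
indicator function of a set is a signed sum of indicator functions of
orthants. Then $\sum\pm\frac12(s-\sigma)_+^2$ is the area of the set at
height $y_0=\sigma$, and so it is nonnegative. Twice the volume of the
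set in the cap is therefore at least $\sum\pm(\lambda s_+-G(s))$.

Choose $s_1,s_2,s_3\in[0,3]$ with sum $3+h\ge3$ such that $s_j\ge d$
for a neighbor at corner $j$, and $s_j\le3-c_j$ for a central neighbor.
The set where all $y_j<3-s_j$ contains the central shadow and misses
the other shadows. Its complement is a union of three orthants. The
orthants have sizes $s_j$, their pairwise intersections have sizes
$h-s_j$, and their triple intersection has size $h-3$. The coefficient
of $\lambda$ which results is
\[
3+h-\sum_j(h-s_j)_++(h-3)_+\ge3.
\]
Indeed, if one of the terms $h-s_j$ is positive it is at most $h$, if
two are positive their sum is at most $h$, and if all three are
positive their sum is $2h-3$.

The shadow of a corner neighbor is a signed sum of orthants of sizes
$d$, $k+c$, $k+c'$, $k$, with signs $+,-,-,+$. Removing it lowers our
estimate by
\[
G(k+c)+G(k+c')-G(k)-G(d)\le G(k+c)-G(k).
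\]
We split this cost into a part $\beta$, which we charge to the vertex,
and a rest $u$. Let $I$ be the interval $(k,\min(\xi,1))$ if
$\xi+c>3/4$, and let $I$ be empty otherwise. Put
\[
\beta=0.03+\int_IG',\qquad u=\bigl(G(k+c)-G(k)-\beta\bigr)_+.
\]
Then
\begin{equation}\label{eq:u}
u\le G(c)\qquad\text{and}\qquad u\le(G(1)-G(\xi))_+.
\end{equation}
The first bound is subadditivity. If $\xi+c>3/4$, the second holds
because $I$, $[\xi,1]$, and $[1,\sigma]$ cover $(k,\sigma)$. Otherwise
it follows from $G(c)+G(\xi)\le3\lambda/4<b$.

We have shown that twice the volume of the cap outside all shadows is
at least
\begin{equation}\label{eq:shadows}
3\lambda-E-\sum\beta,
\end{equation}
where
\[
E=\sum_jG(s_j)-\sum_{j<l}G(s_j+s_l-3)+G(s_1+s_2+s_3-6)+\sum u
\]
and the sums of $\beta$ and $u$ are over the corner neighbors of $f$.

\subsection{The estimate at a facet}

For an overlap at corner $1$ of $f$, and correspondingly at the other
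corners, define
\[
\tau(s)=2\vol(Z\cap\{y_1>3-s\}),\qquad
\psi=\min\Bigl(\tfrac3{10},\ \inf_{s\ge0}\bigl(b-G(s)+\tau(s)\bigr)\Bigr).
\]

\begin{proposition}\label{prop:Sf}
Every facet satisfies
\[
S_f\ge3\lambda-3b-\sum\beta-\sum(p_1p_2p_3-\psi),
\]
where the first sum is over its corner neighbors and the second is over
the overlaps at its corners.
\end{proposition}

\begin{proof}
Let $B$ overlap $A$ at corner $1$. The points of $\Pi$ with
$3-p_1<y_1<3$, $0<y_2<p_2$, and $0<y_3<p_3$ form a centrally symmetric
set of volume $p_1p_2p_3$. It consists of $A\cap B\cap\Pi$, a part with
$y_0>0$ which contains the intersection of $B$ with the cap, and the
mirror image of that part. So $B$ lowers $S_f$ by at most $p_1p_2p_3$.
By~\eqref{eq:shadows} it remains to choose the $s_j$ so that
\begin{equation}\label{eq:goal}
3b-E+2\int(\text{bonuses}-\text{penalties})\ge\sum\psi.
\end{equation}
Write $d_j,\xi_j,u_j$ for the parameters of the neighbor at corner $j$,
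with $d_j=u_j=0$ and $\xi_j=3$ if there is none.

\smallskip
\emph{Case $d_1+d_2+d_3\le3$.} A central neighbor has
$\sum(3-c_j)\ge3$, so by Lemma~\ref{lem:neighbors}(a) we can choose the
$s_j$ with sum $3$. Then $3b-E=\sum_j(b-G(s_j)-u_j)$. Consider an
overlap at corner $1$. A neighbor at corner $l\ne1$ has
$c_1\le d_l\le3-s_1$. So the bonus is paid on all of
$Z\cap\{y_1>3-s_1\}$; note that no overlapping cube meets $Z$. There is
no penalty, as this would require $d_2,d_3>3/2$. If all $u_j$ vanish,
\eqref{eq:goal} follows from the definition of $\psi$.

If $u_j>0$, then $\xi_j<1$ and $d_j>2$, so this happens for only one
$j$. The other two $s_l$ have sum at most $\xi_j$. By~\eqref{eq:u},
\[
3b-E\ge2b-\lambda\xi_j-G(1)+G(\xi_j)=2b-G(1)-T(\xi_j)\ge2b-\lambda>0.6.
\]
By Lemma~\ref{lem:neighbors}(b) there are at most two overlaps, and
\eqref{eq:goal} follows.

\smallskip
\emph{Case $d_1+d_2+d_3>3$.} We take $s_j=d_j$ and number the corners
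so that $\xi_1\le\xi_2\le\xi_3$. There are neighbors at corners $1$ and
$2$. Since $G(d_1+d_2+d_3-6)\le G(d_2+d_3-3)$,
\begin{align*}
E\le{}&\bigl[G(d_1)+G(d_2)-G(d_1+d_2-3)+u_1+u_2\bigr]\\
&+\bigl[u_3-G(d_1+d_3-3)\bigr]+G(d_3).
\end{align*}
The first bracket is at most $2b$. If $\xi_1\ge1$, this holds because
$u_1=u_2=0$. If $\xi_1<1\le\xi_2$, then $u_2=0$ and
$G(d_2)-G(d_2-\xi_1)+u_1\le G(\xi_1)+u_1\le b$. If $\xi_2<1$, we use
that the number $c$ of one neighbor is at most the number $\xi$ of the
other. Then \eqref{eq:u} gives $u_1+u_2\le G(1)\le G(d_1+d_2-3)$.

The second bracket is at most $0$, because $u_3>0$ implies
$d_1+d_3-3>1$. So $E\le2b+G(d_3)$. If there is a neighbor at corner
$3$, there are no overlaps and \eqref{eq:goal} holds.

Otherwise $3b-E\ge b$, and there is at most one overlap. By
Lemma~\ref{lem:neighbors}(a), on $R\cap R'$ the coordinates
$y_1,y_2,y_3$ are bounded above by the numbers $\xi,c,c'$ of one of the
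two neighbors, in some order. These have sum $3-k\le3$. So the part of
$R\cap R'$ in the cap has volume at most $\frac16(\frac34)^3$. Since
$b-\frac9{64}>\frac3{10}$, we get~\eqref{eq:goal}.
\end{proof}

\subsection{The estimates at a vertex}

\begin{lemma}\label{lem:beta}
The numbers $\beta$ of the corner neighbors at one vertex of $A$ have
sum less than $1.03$.
\end{lemma}

\begin{proof}
There are at most four such neighbors, one for each facet at the
vertex. We show that their intervals $I$ are disjoint. Then the sum is
at most $0.12+G(1)<1.03$.

If $\theta$ lies in two of the intervals, all entries of the
corresponding vectors $p,p'$ lie in $(-\theta,3-\theta)$, so the two
cubes meet. Then $\|p-p'\|_1\ge9$, and by~\eqref{eq:overlap} the
entries of $p-p'$ are nonzero and an even number of them are positive.
They do not all have the same sign, since the entries of $p$ and of
$p'$ have sums in $(0,6)$. So two are positive and two are negative,
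and hence
\[
\|p-p'\|_1\le\sum_i|p_i-P|+\sum_i|p'_i-P'|\qquad\text{for all }P,P'\in\R.
\]
For $P=(c+c')/2$ the first sum is $k+d+c'-c=6-2(\xi+c)<9/2$. The same
choice for $P'$ gives a contradiction.
\end{proof}

\begin{lemma}\label{lem:psi}
For an overlap, the sum of $p_1p_2p_3-\psi$ over the four facets of $A$
at its vertex is at most $1.11375$.
\end{lemma}

\begin{proof}
By~\eqref{eq:overlap} the two pairs of sides are $\mu(\frac34\pm a)$
and $\mu(\frac34\pm a')$, with $0<\mu\le1$ and $0\le a,a'<\frac34$. Put
$\rho=a^2+a'^2$ and $m=\frac9{16}-\rho$. The four products have sum
$\mu^3(\frac{27}{16}-\frac32\rho)$. If $m\le0$, this is less than $1$.
So assume $m>0$.

For all $s\ge0$ we have
$b-G(s)+\tau(s)\ge\int_0^\sigma\min(G',\tau')$. By the definition of
$Z$, for $p_1<\theta<\min(p_1+\frac34,\frac32)$ the derivative
$\tau'(\theta)$ is twice the area of
\[
\{(y_2,y_3)\in(0,p_2)\times(0,p_3):\theta-H<y_2+y_3<\theta\},
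\quad H=\min(\tfrac34,\tfrac32-p_0).
\]
Indicating the dependence on $\mu$ by a subscript, we have
$\tau_\mu'(\mu\theta)\ge\mu^2\tau_1'(\theta)$ and
$G'(\mu\theta)\ge G'(\theta)$. So the integral above is at least
$\mu^3$ times its value at $\mu=1$, and it suffices to estimate it for
$\mu=1$.

On the rectangle the density of $y_2+y_3$ is unimodal and symmetric
about $3/4$. So the area above does not decrease when the interval
$(\theta-H,\theta)$ moves towards the center. Consider the two facets
with $p_2p_3=\frac9{16}-a'^2$ and $p_1=\frac34\pm a$.

For $p_1=\frac34+a$ we have $H=\frac34$. Comparison with the interval
$(0,\frac34)$ gives $\tau'\ge p_2p_3\ge m$ on $(p_1,\frac32)$.

For $p_1=\frac34-a$ we have $H=p_1$. Comparison with $(a,\frac34)$
gives $\tau'\ge p_2p_3-a^2=m$ on $(\frac34,\frac32-a)$. On
$(p_1,\frac34)$ we compare with $(0,p_1)$. The corresponding region
contains the half $y_2+y_3<\frac34$ of the rectangle scaled by
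$1-4a/3$. So there $\tau'\ge(1-4a/3)^2m$, and also
$G'\ge G'(\frac34)>m$.

For an interval $J\subseteq[\frac34,\sigma]$ we have
$\int_J\min(G',m)\ge m|J|-m^2/3$. The two integrals are thus at least
\[
m(0.45-a)_+-\frac{m^2}3\quad\text{and}\quad
m\Bigl(0.45-(a-0.3)_++a\bigl(1-\tfrac{4a}3\bigr)^2\Bigr)-\frac{m^2}3.
\]
Both numbers are less than $3/10$, as $a(1-4a/3)^2\le1/9$ and
$m\le9/16$. So they are lower bounds for $\psi$. Since
$\frac{16}9a^3\ge(a-0.3)_+$, their sum is at least
$m(0.9-\frac83a^2)-\frac23m^2$. The same holds for the other two
facets, with $a'$ in place of $a$. The sum in the lemma is therefore at
most
\[
\tfrac{27}{16}-\tfrac32\rho-m\bigl(1.8-\tfrac83\rho\bigr)+\tfrac43m^2
=1.096875+0.3\rho-\tfrac43\rho^2\le1.11375.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tetra}}

We sum Proposition~\ref{prop:Sf} over the eight facets of a cube and
group the subtracted terms by vertex. By Lemma~\ref{lem:neighbors}(b)
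each of the six vertices carries either a single overlap or only corner
neighbors. Lemmas~\ref{lem:beta} and~\ref{lem:psi} give
\[
\sum_fS_f\ge24(\lambda-b)-6\cdot1.11375=7.155-6.6825=0.4725.
\]
By~\eqref{eq:V} we have $V\ge18.0590625$, and so
\[
\delta_T(\Tcal)\le\frac{207/16}{18.0590625}<0.7164. \qed
\]

\end{document}
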